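\documentclass[aps,pre,amsmath,amssymb,onecolumn,showpacs]{revtex4}

\begin{document}
\title{Quantum-thermal annealing with a twisted imaginary-time boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum-thermal annealing with an antiperiodic boundary condition in imaginary time is analyzed for Ising spin glasses. Each spin carries one permanent domain wall, which replaces the local transverse-field pulse of Morita, Suzuki, and Nakamura. We prove that the relaxation time of every generic sample stays bounded as the temperature goes to zero. The minimum residual energy then decays exponentially in the annealing time $\tau$, whereas the pulse method leaves at least $\exp(-C\sqrt{\tau\ln\tau})$. On Gaussian strips of any fixed width, the residual energy per site decays as a power of $\tau$ uniformly in the length, whereas classical annealing is logarithmic for every schedule.
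\end{abstract}

\pacs{02.70.Ss, 02.70.Uu}

\maketitle

Many optimization problems can be cast as a search for the ground state of an Ising spin glass. Classical simulated annealing (CA) performs this search by cooling a Monte-Carlo simulation \cite{KGV}. Crossing a barrier of height $B$ at temperature $T=1/\beta$ takes the Arrhenius time $e^{\beta B}$. For this reason convergence requires $T$ to fall as slowly as $1/\ln t$ \cite{GG,Hajek}, and the best schedule of length $\tau$ fails with a probability that is a power of $\tau$ \cite{Catoni}. For macroscopic disordered systems, Huse and Fisher argued that the residual energy per site decays only as a power of $1/\ln\tau$ \cite{HF}.

Quantum annealing (QA) uses a transverse field $\Gamma$ in place of the temperature \cite{KN}. The convergence conditions for its path-integral Monte-Carlo (PIMC) version on $N$ spins have the form $\Gamma\sim t^{-O(1/N)}$ \cite{MN,Kimura}. PIMC is exponentially faster than CA on specially designed cost functions \cite{CH}, and open imaginary-time boundaries can speed up its tunneling quadratically \cite{Isakov}. In random systems, however, logarithmic laws have been obtained for QA as well \cite{Santoro,Caneva}. Heim \textit{et al}. \cite{Heim} found that the advantage of PIMC in the two-dimensional spin glass disappears when imaginary time is continuous and the energy is averaged over it. Faster cooling of a finite system can be justified by changing the acceptance rule \cite{NI}. It can also be justified by deforming the total energy above a tuned threshold, which allows $\beta=t^a$ with $a<1$ \cite{Choi}.

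Morita, Suzuki, and Nakamura \cite{MSN} studied quantum-thermal annealing (QTA), in which $T$ and $\Gamma$ are lowered at fixed $\beta\Gamma$, using the cluster-flip PIMC \cite{NakamuraIto}. Whenever a site lost all its imaginary-time domain walls, they restored them by a local pulse. In simulations of the two-dimensional Gaussian spin glass this gave the lowest residual energy at a given cost among the methods they compared.

The present paper makes the domain walls permanent by twisting the boundary condition. The resulting method, the twisted-QTA, needs no pulse, obeys detailed balance, and has no parameter $\beta\Gamma$ to tune. Our main result is that it has no Arrhenius slowdown. Consequently it is asymptotically faster than the pulse method on a fixed sample, and superpolynomially faster than CA on infinitely long strips. All results are analytical.

Let us consider a connected graph with $N\ge2$ sites and $m$ bonds, where parallel bonds are allowed, and the cost function
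\begin{equation}
H(\sigma)=-\sum_{e=(i,j)}J_e\sigma_i\sigma_j .
\end{equation}
We write $E_0=\min H$ and $\|J\|=\sum_e|J_e|$. The quantum Hamiltonian is $\hat H=H(\sigma^z)-\Gamma\sum_i\sigma_i^x$, and the imaginary time $s$ is scaled to unit length. In place of ${\rm Tr}\,e^{-\beta\hat H}$ we use ${\rm Tr}\,(e^{-\beta\hat H}\prod_i\sigma_i^x)$, whose paths satisfy $\sigma_i(s+1)=-\sigma_i(s)$. A path with $n$ walls has the weight $(\beta\Gamma)^n\exp[-\beta\int_0^1H(\sigma(s))ds]$. Every site has an odd number of walls. In the limit $\beta\Gamma\to0$ only the paths with one wall per site survive, and $\beta\Gamma$ cancels from the probabilities.

Such a path is described by angles $\theta_i\in\mathbb R/2\mathbb Z$. We set $\sigma_i(s)=1$ if $s-\theta_i\in[0,1)$ modulo $2$, and $\sigma_i(s)=-1$ otherwise. The equilibrium law is $\pi(d\theta)\propto e^{-\beta F(\theta)}d\theta$ with
\begin{equation}
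F(\theta)=\int_0^1H(\sigma(s))\,ds=-\sum_{e=(i,j)}J_e\,[1-2d(\theta_i-\theta_j)],
\label{eq:F}
\end{equation}
where $d(\cdot)$ is the distance to $2\mathbb Z$. Integer angles represent classical states, and $\min F=E_0$.

The twisted-QTA starts from independent uniform angles. Step $k$ picks a site uniformly at random and redraws its angle from $\pi$ at inverse temperature $\beta_k$, conditioned on the other angles. The time is $t=k/N$. On the square lattice the conditional density consists of at most eight exponential pieces, so a step costs $O(1)$ at any temperature. The annealing time $\tau$ is therefore the cost per site, which is $\beta\Gamma\tau$ for the method of Ref.~\cite{MSN}.

We use two residual energies per site, both averaged over runs. The first, $\epsilon=(\langle F\rangle-E_0)/N$, is averaged over the slices $\sigma(s)$. The second, $\epsilon_{\min}\le\epsilon$, is taken from the best slice, as in Ref.~\cite{MSN}.

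The mechanism is simple. Advancing all the walls of a droplet by $T$ reverses the droplet only in a slab of thickness $T$. A barrier $B$ then costs a Boltzmann factor $e^{-O(B)}$ instead of $e^{-\beta B}$. The function (\ref{eq:F}) itself is known. It is the planar case of the rounding formula of Goemans and Williamson \cite{GW}, and it is the ``V$_2$ model'' of Erementchouk, Shukla, and Mazumder \cite{ESM}. The latter authors proved that its non-optimal binary states are unstable, and that gradient flow with random agitations converges almost surely. What we add is the thermal dynamics and the rates below.

To state the results, let $\Delta$ be the minimum of $|\sum_ea_eJ_e|$ over nonzero $a\in\{0,\pm1\}^m$. We call a sample \textit{generic} if $\Delta>0$, which holds almost surely for Gaussian couplings. For a spanning tree $\mathcal T$ and $e\in\mathcal T$, let $S_e$ be one of the two components of $\mathcal T\setminus e$. For signs $\chi\in\{\pm1\}^m$ define
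\begin{equation}
Y_e=\Bigl|\sum_{e'=(i,j)}\chi_{e'}J_{e'}[1_{S_e}(i)-1_{S_e}(j)]\Bigr|,\qquad
\Xi=\max_{\mathcal T,\chi}\prod_{e\in\mathcal T}\Bigl(1+\frac2{Y_e}\Bigr),\qquad
Q=24^me^{\|J\|}\Bigl(1+\frac2\Delta\Bigr)\Xi .
\label{eq:Q}
\end{equation}
Note that $Q$ does not depend on the temperature. Let $P_i$ be the conditional expectation under $\pi$ that averages over $\theta_i$, and let $D_i(f)=\int(f-P_if)^2d\pi$.

\medskip\noindent\textbf{Theorem 1.} \textit{For every generic sample, every $\beta\ge1$, and every $f\in L^2(\pi)$ invariant under a common rotation of all angles,}
\begin{equation}
{\rm Var}_\pi f\le Q^{12}\sum_iD_i(f).
\label{eq:gap}
\end{equation}
\textit{Let $b=1/(2\|J\|Q^{12})$. If $\beta_k\ge1$ is nondecreasing and $\beta_{k+1}-\beta_k\le b/N$ for all large $k$, the twisted-QTA has $\epsilon_{\min}\le Ce^{-c\beta(\tau)}$.}

\medskip
Thus the relaxation time is at most $Q^{12}$ at every temperature $T\le1$. The schedule $\beta=1+bt$ gives $\epsilon_{\min}\le Ce^{-c\tau}$. The schedule $\beta\sim t/\ln t$ needs no knowledge of the sample and gives $Ce^{-c\tau/\ln\tau}$. Both are out of reach of the pulse method, as the next theorem shows. We call a state \textit{metastable} if it is not a ground state and every single flip raises its energy. Large Gaussian square lattices have such states with probability tending to one.

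\medskip\noindent\textbf{Theorem 2.} \textit{Let a generic sample have a metastable state. Run the cluster-flip QTA, with or without pulses, at any fixed $\beta\Gamma>0$. Use any nonincreasing temperature schedule, which may depend on $\tau$, with a fixed initial temperature. Then $\epsilon_{\min}\ge\exp(-C\sqrt{\tau\ln\tau})$ for large $\tau$.}

\medskip
The third theorem concerns the thermodynamic limit. We write $\mathbb E$ for the average over independent standard Gaussian couplings. By CA we mean single-spin heat-bath updates at random sites from a uniformly random initial state.

\medskip\noindent\textbf{Theorem 3.} \textit{Consider the Gaussian spin glass on the periodic $W\times L$ square lattice with $W\ge3$, and let $\tau$ be large and $L\ge\tau$. Run the twisted-QTA with the linear schedule $T=1-t/\tau$.}

(a) \textit{For every $W$ there are $a,C>0$, depending only on $W$, such that $\mathbb E\epsilon\le C\tau^{-a}$.}

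(b) \textit{For $W=L$ one has $\mathbb E\epsilon\le C(\ln\ln\tau/\ln\tau)^{1/2}$ with an absolute constant $C$.}

(c) \textit{In both geometries, CA with any schedule of length $\tau$ fixed in advance has $\mathbb E\epsilon\ge c(\ln\tau)^{-12}$.}

\medskip
On a strip, the cost per site of reaching a residual energy $\epsilon$ is therefore polynomial in $1/\epsilon$ for the twisted-QTA and at least $\exp(c\epsilon^{-1/12})$ for CA. Part (a) holds for the slice average, so it does not rely on selecting the best slice. We know of no earlier proof of a size-independent power law for single-site annealing of a frustrated Gaussian spin glass. Part (c) is a rigorous form of the two-level argument of Ref.~\cite{HF}, with a non-optimal exponent, and is included for comparison.

In the proofs, $c$ and $C$ are positive constants that may change from line to line. In Theorems 1 and 2 they may depend on the sample and on the fixed parameters of the method. We put $M=\lceil\beta\rceil$ and $\delta=1/M$, so that $1/2\le\beta\delta\le1$.

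We begin with a canonical-path estimate in the style of Ref.~\cite{JS}. Choose a root site $0$. Let $X$ be the set of configurations with all angles in $\delta\mathbb Z/2\mathbb Z$ and root angle $0$. Let $x^*\in X$ be the ground state, and put $\nu(x)=e^{-\beta F(x)}$. We write $1_S$ for the indicator vector of a set of sites and $\partial S$ for the bonds leaving it.

\medskip\noindent\textbf{Lemma 1.} \textit{For a generic sample, $\beta\ge1$, and any $g:X\to\mathbb R$,}
\begin{equation}
\sum_x\nu(x)[g(x)-g(x^*)]^2\le Q^4\sum_x\nu(x)\sum_{v\ne0}[g(x+\delta1_v)-g(x)]^2 .
\label{eq:hardy}
\end{equation}

\textit{Proof.} We first describe $F$ near a given $x$. Lift $x$ to a real vector with $x_0=0$, and choose integers $k_e$ with $k_e\le x_i-x_j\le k_e+1$ for each $e=(i,j)$. These inequalities, with the root fixed, define a bounded polytope on which $F$ is affine. Let $p$ be a vertex that minimizes $F$ on it. A vertex is determined by tight constraints on a spanning tree, so $p$ is an integer vector.

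Put $\alpha_e=1$ if $p_i-p_j=k_e$ and $\alpha_e=-1$ otherwise. For $h$ with $h_0=0$ let $z_e(h)=\alpha_e(h_i-h_j)$, and let $\mathcal C$ be the cone on which all $z_e\ge0$. The polytope consists of the points $p+h$ with $0\le z_e(h)\le1$. On it,
\begin{equation}
F(p+h)-F(p)=\psi(h):=2\sum_e(-1)^{p_i-p_j}J_ez_e(h).
\end{equation}
The linear function $\psi$ is nonnegative on $\mathcal C$. By Farkas' lemma and Carath\'eodory's theorem, it is a nonnegative combination of linearly independent $z_e$. Their bonds form a forest, which we extend to a spanning tree $\mathcal T$. Hence
\begin{equation}
\psi=2\sum_{e\in\mathcal T}y_ez_e,\qquad y_e\ge0 .
\label{eq:tree}
\end{equation}
Evaluate both expressions for $\psi$ at the indicator of the component of $\mathcal T\setminus e$ that does not contain the root. This gives $y_e=Y_e\ge\Delta$, with the signs $\chi_{e'}=\alpha_{e'}(-1)^{p_i-p_j}$. We call $(p\bmod2,\alpha)$ the type of $x$. There are at most $4^m$ types, and we fix one representation (\ref{eq:tree}) for each.

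Next we build a path from $x$ to $x^*$. Start with $h=x-p$. While $h\ne0$, let $S$ be the set where $h$ is maximal. Subtract $\delta1_S$ from $h$ if $0\notin S$, and add $\delta1_{S^c}$ otherwise. This lowers $z_e$ by $\delta$ on $\partial S$, leaves the other $z_e$ unchanged, and keeps all of them nonnegative. Since $\mathcal T$ meets $\partial S$, each step lowers $F$ by at least $2\Delta\delta$. This first leg ends at $p$, and every sum of its decrements of $h$ lies in $\mathcal C$.

For the second leg, let $U$ be the set where $p\bmod2$ differs from $x^*$. If $U$ is not empty, add $\delta1_U$ a total of $M$ times. Along this leg $F$ is affine and falls by at least $2\Delta$ in all. Thus every step of the whole path $x=x^0,x^1,\dots$ lowers $\beta F$ by at least $\Delta$.

The Cauchy--Schwarz inequality gives
\[
[g(x)-g(x^*)]^2\le2\sum_k(k+1)^2[g(x^{k+1})-g(x^k)]^2 .
\]
Let $r_k=\beta[F(x)-F(x^k)]\ge k\Delta$. Since $(k+1)e^{-k\Delta/4}\le1+2/\Delta$, we have
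\[
(k+1)^2\nu(x)\le(1+2/\Delta)^2\,\nu(x^k)\,e^{-r_k/2}.
\]
Fix a point $w\in X$, a type, and a leg, and consider the $x$ whose path visits $w$ on that leg. Each path visits $w$ at most once. On the first leg $x=w+h'$, and on the second leg $x=p+h'$. In both cases $h'$ is a vector of $\mathcal C$ with entries in $\delta\mathbb Z$, and $r_k\ge\beta\psi(h')$. The vector $h'$ is determined by the nonnegative integers $z_e(h')/\delta$ with $e\in\mathcal T$. By Eq.~(\ref{eq:tree}), the sum of $e^{-r_k/2}$ over these $x$ is at most $\prod_{e\in\mathcal T}(1-e^{-y_e/2})^{-1}\le\Xi$. The left side of Eq.~(\ref{eq:hardy}) is therefore at most
\[
4\cdot4^m(1+2/\Delta)^2\,\Xi\sum_w\nu(w)\max_{S\not\ni0,\,\pm}[g(w\pm\delta1_S)-g(w)]^2 .
\]

Finally, split each shift of $S$ into fewer than $N$ single-site shifts. Every intermediate point $w'$ is within $\delta$ of $w$ in each coordinate, so $\nu(w)\le e^{4\|J\|}\nu(w')$. Each $w'$ is this close to at most $3^{N-1}$ points $w$. The splitting thus costs a factor $N3^{N-1}e^{4\|J\|}\le6^me^{4\|J\|}$, and the total constant is at most $Q^4$. $\square$

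\medskip
The heat-bath update controls such shifts. Suppose that a set $A$ of sites can be ordered so that advancing any initial part of it by $\delta$ changes $\beta F$ by at most $\kappa$. Then
\begin{equation}
\int[f(\theta+\delta1_A)-f(\theta)]^2d\pi\le4|A|e^{\kappa}\sum_{i\in A}D_i(f).
\label{eq:shift}
\end{equation}
To see this, advance the sites one at a time and use the Cauchy--Schwarz inequality. Advancing site $i$ leaves $P_if$ unchanged, so the squared increment of $f$ is at most twice the sum of the values of $(f-P_if)^2$ at the two ends. Each of these integrates to at most $e^\kappa D_i(f)$, by translation invariance of $d\theta$.

\medskip
\textit{Proof of Theorem 1.} By rotation invariance we may set $\theta_0=0$. Write $\theta=\xi+x$ with $x\in X$ and $\xi\in[0,\delta)^{N-1}$. Then $|\beta F(\xi+x)-\beta F(x)|\le2\|J\|$. Let $\bar f$ be the uniform average of $f$ over the cube $x^*+[0,\delta)^{N-1}$. We have
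\[
{\rm Var}_\pi f\le2\int[f(\xi+x)-f(\xi+x^*)]^2d\pi+2\int[f(\xi+x^*)-\bar f]^2d\pi .
\]
Apply Lemma 1 at fixed $\xi$, and then Eq.~(\ref{eq:shift}) with $\kappa=2\|J\|$. This bounds the first term by $8e^{6\|J\|}Q^4\sum_iD_i(f)$.

The marginal density of $\xi$ is at most $e^{4\|J\|}$ times the uniform one. The variance under a product measure is at most the sum of the mean single-coordinate variances \cite{ES}. Hence the second term is at most $2e^{4\|J\|}$ times the uniform average of $\sum_{i\ne0}(f-P_if)^2$ over the cube. Lemma 1 applied to the indicator of $x^*$ gives $\sum_x\nu(x)\le3NQ^4\nu(x^*)$. The uniform density on the cube is therefore at most $3NQ^4e^{4\|J\|}$ times the density of $\pi$. The two terms together are at most $14Ne^{8\|J\|}Q^4\sum_iD_i(f)$, which proves Eq.~(\ref{eq:gap}).

Let $\mu_k$ be the law before step $k$, which is rotation invariant, and let $\pi_k$ be the equilibrium law at $\beta_k$. Put $q_k=\int(d\mu_k/d\pi_k)^2d\pi_k$ and $\lambda=1/(NQ^{12})$. The transition operator $N^{-1}\sum_iP_i$ is positive semidefinite. By Eq.~(\ref{eq:gap}), one step multiplies $q_k-1$ by at most $e^{-2\lambda}$. Raising $\beta$ by at most $b/N$ multiplies the resulting integral by at most $e^{2\|J\|b/N}=e^\lambda$. For large $k$ we thus have
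\[
q_{k+1}\le e^{-\lambda}q_k+e^\lambda-e^{-\lambda}\le\max(q_k,4),
\]
so $q_k$ is bounded.

If no slice is a ground state, then $F\ge E_0+2\Delta$. Comparison with a cube of side $\delta$ at a ground state shows that this event has $\pi$-probability at most $(2M)^Ne^{2\|J\|-2\beta\Delta}$. By the Cauchy--Schwarz inequality, its $\mu_k$-probability is at most $C\beta^{N/2}e^{-\beta\Delta}$. $\square$

\medskip
We now turn to the method of Ref.~\cite{MSN}, which we take in the following continuous-time form. Imaginary time is periodic, and $K=\beta\Gamma$ is fixed. A sweep visits each site once at a common temperature. The world line of the visited site $i$ is cut at its walls and at Poisson points of mean number $K$. Each piece $I$ independently receives the value $\pm1$ with probability proportional to $\exp(\pm\beta\int_I\phi_i\,ds)$, where $\phi_i(s)=\sum_jJ_{ij}\sigma_j(s)$. If no wall remains, the pulse redraws the world line with at most $K$ walls on average. The initial world lines are drawn in the same way.

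\medskip
\textit{Proof of Theorem 2.} Let $\sigma$ be metastable, with $\sigma_i\sum_jJ_{ij}\sigma_j\ge\rho>0$ for all $i$. Put
\[
\beta_*=\sqrt{\tau\ln\tau},\qquad l=\frac{\ln\tau}{\rho\beta_*},\qquad w=\frac{\rho l}{8N\|J\|}.
\]
The set $U$ on which $\sigma$ differs from a given ground state has at least two sites and is not the whole system. Number the sites $1,\dots,N$ so that $1$ and $N$ both belong to $U$.

We call a configuration \textit{trapped} if each site $i$ has exactly two walls, one in $((i-1)w,iw)$ and one in the same interval shifted by $1/2$, and has the value $\sigma_i$ between them. Up to a global sign, each slice is then $\sigma$ with an initial segment of the sites reversed. Neither $U$ nor $U^c$ is an initial segment, so no slice is a ground state. It suffices to show that the run ends trapped with probability at least $e^{-C\beta_*}$.

We first bound the number $n_i$ of walls at site $i$ while $\beta\le\beta_*$. A piece of length at most $1/\beta_*$ agrees with its left neighbor with probability at least $c_0=1/(1+e^{2\|J\|})$, and at most $\beta_*$ pieces are longer. A visit therefore changes the mean of $n_i$ to at most $(1-c_0)(\langle n_i\rangle+K)+\beta_*+K$. Hence $\langle n_i\rangle\le C\beta_*$ throughout this period.

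Consider the last sweep with $\beta\le\beta_*$, which exists for large $\tau$. With probability $e^{-K}(Kw)^2$, site $i$ receives exactly one new cut in each of its two intervals and no other. All its pieces then take the values required for trapping with probability at least $2^{-n_i-2}e^{-2\beta_*\|J\|}$. By Jensen's inequality, this sweep ends trapped with probability at least $w^{2N}e^{-C\beta_*}\ge e^{-C'\beta_*}$.

In a later visit to a trapped configuration, all cuts are at least $l$ apart with probability at least $1-Cl$. The slices equal $\pm\sigma$ outside a set of length $2Nw$. Each piece then feels an integrated field of at least $\rho l-4Nw\|J\|=\rho l/2$ in its own direction, and flips with probability at most $e^{-\beta_*\rho l}=1/\tau$. The mean number of pieces is $K+2$. So with probability at least $1-Cl$ the visit changes nothing and triggers no pulse. The configuration survives all remaining visits with probability at least $e^{-CN\tau l}\ge e^{-C'\beta_*}$. $\square$

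\medskip
For Theorem 3 we cannot wait for the whole system to equilibrate. We use instead the fact that a bounded free energy forces local equilibrium. This idea goes back to Holley \cite{Holley}, and Liu \textit{et al}. \cite{Liu} developed it for optimization.

\medskip\noindent\textbf{Lemma 2.} \textit{In the setting of Theorem 3, let $1\le\beta_1\le\tau$. There is a step $k$, independent of the couplings, with $\beta=\beta_k\in[\beta_1,2\beta_1]$ and the following properties. Writing $\mu_k=g^2\pi$ with $g\ge0$,}
\begin{equation}
\mathbb E\sum_iD_i(g)\le\frac{16N\beta^2}{\tau},\qquad
\mathbb E\epsilon\le\frac{\mathbb E[\langle F\rangle_{\mu_k}-E_0]}{N}+CT\ln(2\beta).
\label{eq:diss}
\end{equation}

\textit{Proof.} Let $R(\mu)\ge0$ be the relative entropy with respect to the uniform law, and put $G_k=\langle F\rangle_{\mu_k}+T_kR(\mu_k)$. Up to a term depending only on $T_k$, this is $T_k\,{\rm KL}(\mu_k\|\pi_k)$. For $\mu=g^2\pi$, redrawing $\theta_i$ lowers ${\rm KL}(\mu\|\pi)$ by exactly
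\[
{\rm KL}(\mu\|\mu P_i)\ge\int\bigl(g-\sqrt{P_ig^2}\,\bigr)^2d\pi\ge D_i(g).
\]
The last step holds because $P_ig$ is the best approximation to $g$ that does not depend on $\theta_i$. Relative entropy is convex, and lowering $T$ cannot increase $G$. Hence $G_{k+1}\le G_k-(T_k/N)\sum_iD_i(g_k)$.

We have $G_0=0$, $G_k\ge-\|J\|$, and $\mathbb E\|J\|\le2N$. At least $N\tau/(4\beta_1)$ steps have $\beta_k\in[\beta_1,2\beta_1]$. Averaging over these steps gives the first inequality for one of them.

The final temperature is zero, so the final energy is $G_{N\tau}\le G_k$. Let $\|J\|_i$ be the sum of $|J_e|$ over the bonds at $i$. Up to step $k$, the logarithm of each conditional density of $\theta_i$ has slope at most $2\beta\|J\|_i$ in absolute value. This density is therefore at most $1+2\beta\|J\|_i$ times the uniform one. Condition on the sequence of chosen sites and apply this bound successively to the last draw of each angle. We obtain $R(\mu_k)\le\sum_i\ln(1+2\beta\|J\|_i)$, which gives the second inequality. $\square$

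\medskip
The next lemma applies Lemma 1 to a small part of the lattice. Let $\mathcal G'$ be a connected rooted graph with $n'$ vertices, formed from some bonds of the lattice, possibly after identifying sites. Primes denote its quantities, with $E'=\min F'$. Let $\hat F$ be the part of the lattice energy $F$ that comes from these bonds. To the non-root vertices $v$ assign disjoint sets $A_v$ of at most $\Lambda$ lattice sites. For $x\in X'$, let $\theta\oplus x$ be $\theta$ with each $A_v$ rotated by $x_v$.

\medskip\noindent\textbf{Lemma 3.} \textit{Let $\mathcal A$ be a set of configurations closed under these rotations. Suppose that each orbit in $\mathcal A$ contains a measurably chosen point $\omega$ such that, for all $x\in X'$,}
\begin{equation}
|\hat F(\omega\oplus x)-F'(x)|\le\kappa T,\qquad
|(F-\hat F)(\omega\oplus x)-(F-\hat F)(\omega)|\le\kappa T .
\label{eq:hyp}
\end{equation}
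\textit{Suppose also that each $A_v$ satisfies the hypothesis of Eq.~(\ref{eq:shift}) with this $\kappa$. Then for any probability law $\mu=g^2\pi$,}
\begin{equation}
\langle\hat F\rangle_\mu-E'\le T[5\kappa+n'\ln(2M)+2\ln\beta]
+2\|J'\|\Bigl[2T^2+\mu(\mathcal A^c)+8\Lambda e^{5\kappa}Q'^4\sum_{i\in\cup_vA_v}D_i(g)\Bigr].
\label{eq:local}
\end{equation}

\textit{Proof.} Put $\eta=T[4\kappa+n'\ln(2M)+2\ln\beta]$, and call $x$ high if $F'(x)>E'+\eta$. On a fixed orbit, write $\pi(x)$ and $g(x)$ for the density of $\pi$ and the value of $g$ at $\omega\oplus x$. By Eq.~(\ref{eq:hyp}), $\pi(x)$ is proportional to $\nu'(x)$ up to factors $e^{\pm2\kappa}$. The total weight of the high points is thus at most $e^{4\kappa}(2M)^{n'}e^{-\beta\eta}\pi(x^*)=T^2\pi(x^*)$. Using $g(x)^2\le2[g(x)-g(x^*)]^2+2g(x^*)^2$ and Lemma 1, we find
\[
\sum_{x\ {\rm high}}\pi(x)g(x)^2\le2e^{4\kappa}Q'^4\sum_{x,v}\pi(x)[g(x+\delta1_v)-g(x)]^2+2T^2\pi(x^*)g(x^*)^2 .
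\]
Integrate over the orbits and apply Eq.~(\ref{eq:shift}). The probability of being high or outside $\mathcal A$ is then at most the second bracket in Eq.~(\ref{eq:local}). On that event $\hat F-E'\le2\|J'\|$, and elsewhere $\hat F-E'\le\eta+\kappa T$. $\square$

\medskip
We also need to know that $Q$ is typically only exponential in $m$. For a standard Gaussian $Z$ and any real $y$,
\[
\mathbb E(1+2/|Z+y|)^{1/2}\le1+\sqrt2\,(1+4/\sqrt{2\pi})<5 .
\]
Each $Y_e$ in Eq.~(\ref{eq:Q}) contains exactly one coupling of the tree, namely $J_e$. Given the couplings outside the tree, the $Y_e$ are therefore independent, each of the form $|Z+y|$. There are at most $4^m$ pairs $(\mathcal T,\chi)$, so $\mathbb E\,\Xi^{1/2}\le20^m$. Similarly $\mathbb E(1+2/\Delta)^{1/2}\le5\cdot3^m$, and $\mathbb Ee^{\|J\|/2}\le3^m$. H\"older's inequality yields
\begin{equation}
\mathbb E\,Q^{1/6}\le C_0^m
\label{eq:moment}
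\end{equation}
with an absolute constant $C_0$, for every connected graph.

\medskip
\textit{Proof of Theorem 3}(a). Take $\beta$ and $\mu=g^2\pi$ from Lemma 2, with a large $\beta_1$ to be fixed at the end. Constants now depend only on $W$.

The strip consists of $L$ columns with rows $0,\dots,W-1$. We call a column \textit{rigid} if its bond between rows $r-1$ and $r$ lies in $[5(W-r),5(W-r)+1]$ for each $1\le r<W$, and all other bonds touching the column have $|J_e|\le1$. This event has a positive probability, and it is independent for nonadjacent columns. At a site $i$ in row $r\ge1$ of a rigid column, the bond to row $r-1$ exceeds the sum of the other three $|J_e|$ by at least $2$. All spins of a rigid column are therefore equal in a ground state.

Let $u_i$ be the distance between $\theta_i$ and the angle in row $r-1$ of the same column. Moving $\theta_i$ away from that angle raises $F$ by an amount between $4u_i$ and $Cu_i$. The event $\mathcal B=\{u_i>T\ln\beta\}$ thus has conditional probability $P_i1_{\mathcal B}\le CT^2$. Since $g^2\le2(g-P_ig)^2+2(P_ig)^2$, we obtain
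\begin{equation}
\mu(u_i>T\ln\beta)\le2D_i(g)+CT^2 .
\label{eq:rigid}
\end{equation}

For consecutive rigid columns $j<j'$, the \textit{segment} between them consists of the horizontal bonds from $j$ to $j'$ and the vertical bonds of the columns strictly between. Let $\mathcal G'$ be this segment with each end column identified to one vertex, the root being column $j$. We call the gap between two neighboring columns \textit{weak} if all its $W$ bonds have $|J_e|\le T$. A segment is \textit{good} if
\begin{itemize}
\item[(i)] $j'-j\le B_1\ln\beta$;
\item[(ii)] $Q'\le\beta^{B_2}$;
\item[(iii)] one of the $\lceil\beta^{W+1}\rceil$ gaps to the right of $j'$ is weak;
\item[(iv)] all bonds touching the columns from $j$ to $j'+\lceil\beta^{W+1}\rceil$ have $|J_e|\le\ln\beta$.
\end{itemize}
The choice of $\beta_1$ will ensure that these ranges do not wrap around the strip.

For suitable $B_1$ and $B_2$, a given bond fails to be a vertical bond of a rigid column or a bond of a good segment with probability at most $CT^2$. Indeed, for large $B_1$ there is a rigid column within $\frac12B_1\ln\beta-1$ on each side, except with probability $CT^2$. This leaves $O(\ln^2\beta)$ possible pairs $(j,j')$. For each fixed pair, without conditioning on rigidity, Eq.~(\ref{eq:moment}) shows that (ii) fails with probability at most $C_0^{2WB_1\ln\beta}\beta^{-B_2/6}$. This is at most $T^3$ for large $B_2$. Gaps are weak independently with probability at least $(cT)^W$, so (iii) fails with probability at most $e^{-c\beta}$. Condition (iv) fails with probability at most $\beta^Ce^{-(\ln\beta)^2/2}$.

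We apply Lemma 3 to a good segment. An interior vertex is assigned its own site. The vertex $j'$ is assigned all columns from $j'$ up to the first weak gap on its right, so $\Lambda\le C\beta^{W+1}$. Let $\mathcal A$ be the event that all $u_i\le T\ln\beta$ in the two end columns. It is closed under the rotations, because each end column moves rigidly or not at all. Choose $\omega$ so that the interior angles and the row-$0$ angle of column $j'$ lie in $\theta_{(j,0)}+[0,\delta)$. The hypotheses of the lemma then hold with $\kappa=C\ln\beta$, for the following reasons.
\begin{itemize}
\item We have $\|J'\|\le\ln Q'\le B_2\ln\beta$, and the at most $2W$ bonds of the segment that touch its end columns have $|J_e|\le1$. Hence $|\hat F-F'|\le4\delta\|J'\|+8W^2T\ln\beta$.
\item Outside the segment, the rotations affect only the bonds of the weak gap. They change $F-\hat F$ by at most $2WT$.
\item When $A_v$ is ordered column by column and row by row, at most $2W+2$ bonds leave any initial part. By (iv), advancing it changes $\beta F$ by at most $C\ln\beta$.
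\end{itemize}
Since $n'\le C\ln\beta$, Eqs.~(\ref{eq:local}) and (\ref{eq:rigid}) give
\[
\langle\hat F\rangle_\mu-E'\le CT\ln^2\beta+\beta^C\sum_iD_i(g),
\]
where the sum runs over the rotated sites and column $j$. Each site occurs in at most $C\beta^{W+1}$ such sums.

Now compare $F$ with the energy of a ground state, one class of bonds at a time. In a good segment the ground state has energy at least $E'$, because its end columns are aligned. On the vertical bonds of a rigid column the excess of $F$ is at most $C\sum_iu_i$, whose mean is bounded by Eq.~(\ref{eq:rigid}). Each remaining bond contributes at most $2|J_e|$. By the Cauchy--Schwarz inequality, these remaining bonds contribute at most $CNT$ on average. Together with Eq.~(\ref{eq:diss}) this gives
\[
\mathbb E\epsilon\le CT\ln^2\beta+\beta^{C_1}/\tau
\]
for a constant $C_1\ge W+2$. Choose $\beta_1=\tau^{1/(C_1+1)}$. Then $\beta^{W+1}=o(L)$, as required above, and the claim follows for any $a<1/(C_1+1)$. $\square$

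\medskip
\textit{Proof of Theorem 3}(b). As in lattice approximation schemes \cite{BBT}, divide the system into $\ell\times\ell$ blocks, where $\ell^2\le L$. Only $O(N/\ell)$ bonds lie inside no block. Call a block good if $Q'\le e^{B\ell^2}$ and the $|J_e|$ on its boundary sum to at most $B\ell$. By Eq.~(\ref{eq:moment}) and Markov's inequality, a block is good with probability at least $1-e^{-\ell}$ for a large constant $B$.

Take $\beta_1=\ell\ln\ell$. Apply Lemma 3 to a good block, with $A_v=\{v\}$, with $\mathcal A$ the whole space, and with all angles of the block in $\omega$ lying less than $\delta$ above the root angle. Since $\|J'\|\le B\ell^2$, the hypotheses hold with $\kappa=4B\ell(\ell+\beta)$. Sum over the good blocks, bound the other bonds by $2|J_e|$, and use Eq.~(\ref{eq:diss}). The result is
\[
\mathbb E\epsilon\le C(T\ln\beta+1/\ell)+e^{C\ell\beta}/\tau\le C/\ell+e^{C\ell^2\ln\ell}/\tau .
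\]
Choose $\ell=\lfloor c(\ln\tau/\ln\ln\tau)^{1/2}\rfloor$ with a small $c$. $\square$

\medskip
\textit{Proof of Theorem 3}(c). Put $\eta=1/(100\ln\tau)$. Consider four consecutive sites in a row, with $J_{12},J_{34}\in[2,3]$ and $J_{23}\in[\eta,2\eta]$, and with $|J_e|\le\eta/40$ on the ten other bonds touching them. This motif has probability at least $c\eta^{11}$, and there are at least $N/8$ disjoint positions for it. If its four spins are not all equal, making them equal lowers the energy by at least $\eta$, whatever the other spins are.

When site $1$ is updated, its new mean is $\tanh\beta(J_{12}\sigma_2+r)$ with $|r|\le3\eta$. Let $w_{12}=1-\tanh\beta J_{12}$. This mean differs from $(1-w_{12})\sigma_2$ by at most $6\beta\eta e^{6\beta\eta}w_{12}\le0.07w_{12}$ if $\beta\le\ln\tau$. If $\beta>\ln\tau$, it differs by at most $2\tau^{-2}$. The same holds for the other three sites.

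Let $O_k$ be the mean of $(\sigma_1+\sigma_2)(\sigma_3+\sigma_4)/4$ before step $k$, and let $w=w_{12}+w_{34}$ at that step. Then
\[
|O_{k+1}|\le(1-w/N)|O_k|+(0.07w+4\tau^{-2})/N .
\]
Since $O_0=0$, induction gives $|O_k|\le0.07+4/\tau\le1/2$ throughout the run. The four spins therefore end up equal with probability at most $3/4$. Summing over the motifs gives $\mathbb E\epsilon\ge c\eta^{12}$. $\square$

\medskip
The same motif with $\eta=1/100$ supplies the metastable state assumed in Theorem 2, and it occurs with probability tending to one as $N\to\infty$. Reverse $\sigma_3$ and $\sigma_4$ in a ground state, and make energy-lowering single flips until none is left. Each of the four spins is held by a satisfied bond of strength at least $2$ and never flips. The end point is therefore not a ground state, and it is metastable.

In conclusion, we replaced the local pulse of Ref.~\cite{MSN} by a twist of the imaginary-time boundary and proved that this removes the Arrhenius slowdown in every generic sample. On a fixed sample of the two-dimensional spin glass, the twisted-QTA converges exponentially in the cost, which the pulse method cannot do at any fixed $\beta\Gamma$. On strips it turns the logarithmic law of CA into a power law that is uniform in the length.

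These results have limits. The constant $Q$ is exponentially large in $N$ and our exponent $a$ decreases rapidly with $W$, so the bounds do not predict the performance at practical run times. The comparison with the pulse method is proved only for a fixed sample. All comparisons are among annealing methods, since planar spin glasses also admit exact polynomial-time algorithms \cite{Barahona}. When both sides of the lattice are infinite, we have proved only the logarithmic bound of Theorem 3(b), which does not separate the twisted-QTA from CA. Whether a power law holds in that limit remains open.

\end{document}
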